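\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\title{Sharp bounds on space crossing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Sph}{\mathbb{S}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\be}{\mathbf{e}}
\newcommand*{\bm}{\mathbf{m}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\cH}{\mathcal{H}}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\aug}{aug}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We prove that the space crossing number of $K_n$ is $n^8/8192+O(n^7)$, and determine
the space crossing numbers of complete bipartite and of dense pseudo-random graphs asymptotically.
The results imply the asymptotic forms of the Harary--Hill and Zarankiewicz theorems.
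\end{abstract}

\section*{Introduction}
The graphs we consider are finite and simple. The least number of crossings in a planar drawing of a
graph $G$ is its \emph{crossing number} $\crn(G)$. The two oldest problems about this number,
the conjectures of Harary--Hill and of Zarankiewicz, were recently solved by OpenAI \cite{oai_complete,oai_bipartite}.
The solutions give exact formulas, according to which
\begin{equation}\label{eq_planar}
\crn(K_n)=\frac{n^4}{64}+O(n^3),\qquad
\crn(K_{m,n})=\Bigl\lfloor\frac m2\Bigr\rfloor\Bigl\lfloor\frac {m-1}2\Bigr\rfloor
\Bigl\lfloor\frac n2\Bigr\rfloor\Bigl\lfloor\frac {n-1}2\Bigr\rfloor.
\end{equation}
In this paper we solve the three-dimensional versions of both problems asymptotically.

The three-dimensional crossing number was introduced by Bukh and Hubard \cite{bh}. A \emph{spatial drawing} of $G$
is a continuous embedding of $G$ into $\R^3$. A \emph{space crossing} is a set of four vertex-disjoint edges,
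with a point on each, such that the four points are collinear.\footnote{In \cite{bh} a line is counted once for each
quadruple of edges that it meets, even if it meets an edge repeatedly, and the edges may intersect.
For drawings in general position the two counts agree. As is customary in the plane, we count
degenerate crossings with multiplicity. We return to this point in the last section.}
The \emph{space crossing number} $\crn_4(G)$ is the minimum number of space crossings over all spatial drawings.
By wrapping a planar drawing around a sphere, Bukh and Hubard showed that
\begin{equation}\label{eq_sphere}
\crn_4(G)\leq \binom{\crn(G)}{2}.
\end{equation}
Every lower bound on $\crn_4$ thus contains a lower bound on $\crn$. Their main theorem states that
$\crn_4(G)\geq c\abs{E}^6/(\abs{V}^4\log^2\abs{V})$ if $\abs{E}\geq C\abs{V}$, and it contains the crossing lemma up to a logarithm.
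For $K_n$ the order of magnitude $n^8$ follows by averaging from \v{Z}ivaljevi\'c's theorem \cite{zivaljevic} that $\crn_4(K_{6,6})>0$.

These estimates leave open whether one can save a constant proportion of the space crossings by leaving the sphere.
Our main result is that for complete and complete bipartite graphs one cannot.
\begin{theorem}[Proved on p.~\pageref{pf_complete}]\label{thm_complete}
For $m\leq n$ we have
\begin{equation*}
\crn_4(K_n)=\frac{n^8}{8192}+O(n^7),\qquad
\crn_4(K_{m,n})=\bigl(1+O(1/m)\bigr)\frac{m^4n^4}{512}.
\end{equation*}
\end{theorem}
By \eqref{eq_sphere}, Theorem~\ref{thm_complete} implies the asymptotic form of the lower bounds in \eqref{eq_planar}.
Our proof does not use the planar theorems.

Bukh and Hubard also found the order of magnitude for straight-line drawings of pseudo-random graphs.
For dense pseudo-random graphs we find the asymptotics for drawings with arbitrary curves.
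\begin{theorem}[Proved on p.~\pageref{pf_pseudo}]\label{thm_pseudo}
Fix $0<p\leq 1$. Let $G=(V,E)$ run through a sequence of graphs with $\abs{V}=n\to\infty$ in which
every two disjoint sets $U,U'\subset V$ are joined by $p\abs{U}\abs{U'}+o(n^2)$ edges. Then
\begin{equation*}
\crn_4(G)=(1+o(1))\frac{\abs{E}^4}{512}=(1+o(1))\binom{\crn(G)}{2}.
\end{equation*}
\end{theorem}
In particular, \eqref{eq_sphere} is an asymptotic equality for almost all graphs.

Theorem~\ref{thm_complete} follows from an exact result, which holds in every odd dimension. Let $X$ be a
simplicial complex of dimension $d\geq 1$. We call its $d$-faces \emph{facets}. A spatial drawing of $X$ is an embedding
into $\R^{2d+1}$, and $\crn_4(X)$ is defined as above with facets in place of edges. An ordered
quadruple of vertex-disjoint facets is \emph{aligned} if some line passes through a point of each of them, in the given order.
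The join $X=A_1*\dotsb*A_{d+1}$ of disjoint finite sets is the complex whose facets take one vertex from each set. Put
\begin{equation*}
\zeta(X)=\prod_{i=1}^{d+1}\frac{\abs{A_i}(\abs{A_i}-2)}{4}.
\end{equation*}
If $X$ is a complete bipartite graph with even sides, then $\zeta(X)$ is the Zarankiewicz number in \eqref{eq_planar}.
\begin{theorem}[Proved on p.~\pageref{pf_product}]\label{thm_product}
Let $X$ and $X'$ be joins of $d+1$ sets, all of size at least $3$. In every spatial drawing of their disjoint union
there are at least $\zeta(X)\zeta(X')$ aligned quadruples whose first two facets are in $X$ and last two facets are in $X'$.
If all the sets have even size, this bound is attained.
\end{theorem}
\begin{theorem}[Proved on p.~\pageref{pf_complete}]\label{thm_complexes}
Let $X$ be the complete $d$-dimensional complex on $n$ vertices, and let $\nu(X)$ be the number of sets of four
vertex-disjoint facets. Then $\crn_4(X)=\bigl(12\cdot 16^{-d-1}+O_d(1/n)\bigr)\nu(X)$.
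\end{theorem}

The idea of producing cycles by evaluating polynomials at labels of the vertices comes from \cite{oai_complete}.
The use of generic labels in characteristic two comes from Schaefer and \v{S}tefankovi\v{c} \cite{ss}, who proved
that a certain bilinear form attached to a tournament is non-degenerate. Our main lemma (Lemma~\ref{lem_main} below)
is a statement of the same kind about the linking numbers in a spatial drawing, with a different proof.

\section*{Spatial drawings near a sphere}
A \emph{spherical drawing} of a $d$-dimensional complex $X$ is a continuous map $f\colon X\to\Sph^{2d}$ that is injective
apart from finitely many double points, at each of which the interiors of two vertex-disjoint facets cross smoothly and
transversally. The next lemma is the argument of \cite{bh} for \eqref{eq_sphere}, adapted to embeddings.
\begin{lemma}\label{lem_lift}
For every spherical drawing of $X$ there is a spatial drawing whose space crossings are in bijection with the
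pairs of crossings that involve four vertex-disjoint facets. On the corresponding line the facets of one crossing
precede the facets of the other.
\end{lemma}
\begin{proof}
Choose a continuous $\lambda\colon X\to\R$ that is constant near each preimage of a crossing, and separates the two preimages.
For small $\eta>0$ the map $f_\eta=(1+\eta\lambda)f$ is an embedding. A line has at most two points on the sphere, and $f$ is at most
two-to-one. Hence, as $\eta\to0$, space crossings of $f_\eta$ can accumulate only at quadruples $p_1,\dotsc,p_4$ that, suitably
numbered, satisfy $f(p_1)=f(p_2)\neq f(p_3)=f(p_4)$.

Near such a quadruple, collinearity means that the projections of $f_\eta(p_2)-f_\eta(p_1)$ and of $f_\eta(p_4)-f_\eta(p_3)$
along $f_\eta(p_3)-f_\eta(p_1)$ vanish. These are $4d$ equations in $4d$ unknowns. At $\eta=0$ the Jacobian matrix consists of two diagonal
blocks. They are invertible because the crossings are transversal, and a chord is transversal to the sphere.
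By the implicit function theorem there is exactly one nearby solution for small $\eta$.
\end{proof}

We apply the lemma to the geodesic drawings of Moon \cite{moon}, whose higher-dimensional versions are discussed in \cite{hns}.
Take generic lines through the origin of $\R^{2d+1}$, and put the vertices at distinct points where these lines meet $\Sph^{2d}$.
Two vertices may be antipodal provided that they are not adjacent. Draw each face as the spherical convex hull of its vertices.
Two facets whose vertices occupy at most $2d+1$ lines meet only in their common face. Otherwise their $2d+2$ vertices satisfy
a unique linear dependence, and the facets cross exactly when its coefficients have one sign on the first facet and the opposite
sign on the second. For given lines this happens for $2$ of the $4^{d+1}$ ways to choose a unit vector on each.

If the vertices are independent uniform points, a pair of disjoint facets therefore crosses with probability $2\cdot4^{-d-1}$.
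Four facets can be paired in three ways, and so every complex satisfies
\begin{equation}\label{eq_upper}
\crn_4(X)\leq 12\cdot 16^{-d-1}\nu(X).
\end{equation}
For graphs this reads $\crn_4(G)\leq \tfrac{3}{64}\nu(G)\leq\abs{E}^4/512$, and the same drawing gives $\crn(G)\leq\abs{E}^2/16$.
This proves the upper bounds in Theorems~\ref{thm_complete}, \ref{thm_pseudo} and~\ref{thm_complexes}.

If $X$ is a join of even sets, place each $A_i$ in antipodal pairs. The number of ordered pairs of crossing facets is then
$2\prod_i \frac{\abs{A_i}}{2}\bigl(\frac{\abs{A_i}}{2}-1\bigr)=2\zeta(X)$. Drawing both $X$ and $X'$ in this manner, and applying Lemma~\ref{lem_lift},
we see that the bound in Theorem~\ref{thm_product} is attained.

\section*{Lower bounds for complete and complete bipartite graphs}
Linking numbers force lines through four curves \cite{viro,bh}. It is therefore tempting to bound the number of pairs of edges
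that are needed to account for the linking numbers in a drawing, and then to square the bound. The trouble is that bounds on
supports do not multiply under tensor products. Ranks do, and so we shall extract from the linking numbers a bilinear form whose rank
is as large as the crossing number.

Give each vertex its own infinite supply of indeterminates, which we call its \emph{labels}. Let $F_0$ be the algebraic closure
of $\mathbb{F}_2$, and let $F$ be the field of rational functions over $F_0$ in all the labels. All the homology has coefficients in $F$.

For a $d$-dimensional complex $X$ let $Y(X)\subset X\times X$ be the union of the cells $\sigma\times\sigma'$ over all ordered pairs of
vertex-disjoint facets, and put $Z(X)=H_{2d}(Y(X))$. As $Y(X)$ has dimension $2d$, the elements of $Z(X)$ are functions on such pairs. A spatial
drawing $f$ defines the Gauss map $g\colon Y(X)\to\Sph^{2d}$, which sends $(p_1,p_2)$ to the direction of $f(p_2)-f(p_1)$.
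Let $\omega$ be the fundamental cohomology class of $\Sph^{2d}$, and define $\lk\colon Z(X)\to F$ by $\lk(z)=\langle g^*\omega,z\rangle$.
This functional is given by a cochain with values in $\mathbb{F}_2$. The following is a homological form of the result of Viro \cite{viro} used in \cite{bh}.
\begin{lemma}\label{lem_linking}
Suppose $X$ and $X'$ are vertex-disjoint, and their union is given a spatial drawing. If $z\in Z(X)\otimes Z(X')$ satisfies
$(\lk\otimes\lk)(z)\neq0$, then the support of $z$ contains an aligned quadruple.
\end{lemma}
\begin{proof}
Let $\gamma\colon Y(X)\times Y(X')\to(\Sph^{2d})^3$ send $(p_1,\dotsc,p_4)$ to the directions of $f(p_{i+1})-f(p_i)$ for $i=1,2,3$.
Write $\omega_i$ for the class $\omega$ on the $i$'th sphere. The class $\beta=\omega_1\omega_2+\omega_2\omega_3+\omega_1\omega_3$
is Poincar\'e dual to the diagonal $\{(v,v,v)\}$, and so vanishes on its complement. The class $\gamma^*\omega_2$ is pulled back from
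$H^{2d}(X\times X')=H^d(X)\otimes H^d(X')$. Hence $\gamma^*(\omega_1\omega_2)$ lies in $H^{3d}(Y(X))\otimes H^d(Y(X'))=0$. Likewise
$\gamma^*(\omega_2\omega_3)=0$. Thus $\langle\gamma^*\beta,z\rangle=(\lk\otimes\lk)(z)\neq 0$, and the image of some closed cell in the
support of $z$ meets the diagonal.
\end{proof}

\paragraph{Frames}
Let $X=A_1*\dotsb*A_h$, where $h=d+1$ and $\abs{A_i}\geq3$, be given a spatial drawing. Put $k=2h$ and $A_{h+i}=A_i$. The ordered pairs of facets form the
grid $A_1\times\dotsb\times A_k$. Let $\Omega$ be the set of vertex-disjoint pairs. A \emph{row in direction $i$} of a grid is obtained by fixing all
the coordinates but the $i$'th. Then $Z(X)$ consists of the functions that are supported on $\Omega$ and sum to zero on every row.
We write $\tau$ for the involution that exchanges the indices $i$ and $h+i$ for all $i\leq h$, on any object indexed by $[k]$.

Let $\Gamma$ be the set of all $k$-tuples whose $i$'th entry is a label of a vertex in $A_i$, and let $\pi$ be the map that replaces
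labels by their vertices. Fix a set $D\subset\Gamma$ such that
\begin{equation}\label{eq_D}
D\cup\tau D\supset\Gamma\setminus\pi^{-1}(\Omega).
\end{equation}
A \emph{frame} is a finite subgrid $S=S_1\times\dotsb\times S_k$ of $\Gamma$ in which the sets $S_i$ are pairwise disjoint.
Frames $S$ and $S'$ are \emph{$q$-close} if all the sets $S_i\setminus S_i'$ and $S_i'\setminus S_i$ have at most $q$ elements.
They are \emph{isomorphic} if there are bijections $S_i\to S_i'$ that commute with $\pi$, and carry $D\cap S$ onto $D\cap S'$.

For $\be=(e_1,\dotsc,e_k)$ and $P\in F[x_1,\dotsc,x_k]$ we write $\deg P\leq\be$ if $P$ has degree at most $e_i$ in $x_i$ for each $i$.
Since the labels are elements of $F$, polynomials are functions on $\Gamma$. Let $T(S,\be)$ be the space of the functions $w\colon\Gamma\to F$
supported on $S$ such that $x_i^jw$ sums to zero on every row in direction $i$, for all $i$ and $0\leq j\leq e_i$. If $e_i=-1$, there is no condition in direction~$i$. Put
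\begin{equation*}
V(S,\be)=\{P:\deg P\leq\be,\ P=0\text{ on }D\cap S\},\qquad
W(S,\be)=\{w\in T(S,\be): w=0\text{ on }\tau D\}.
\end{equation*}
Let $\pi_*$ denote summation over the fibers of $\pi$. If $P\in V(S,\be)$ and $w\in W(S,\be)$, then $Pw$ sums to zero on every row,
and $\pi_*(Pw)\in Z(X)$ by \eqref{eq_D}. Our bilinear form is $\lk\pi_*(Pw)$, and its left kernel is
\begin{equation*}
I(S,\be)=\{P\in V(S,\be):\lk\pi_*(Pw)=0\text{ for all }w\in W(S,\be)\}.
\end{equation*}
An isomorphism of frames extends to an automorphism of $F$ that carries $I(S,\be)$ onto $I(S',\be)$.

Fix $0<\delta<1/2$, and a vector $\bm=(m_1,\dotsc,m_k)$ of positive integers with $m_{h+i}=m_i$. Let $N$ be a large integer.
We abbreviate $V(S,\lfloor\delta N\rfloor\bm)$ to $V(S)$, and similarly for $W$ and $I$. A frame is \emph{degenerate} if $I(S)\neq0$.
\begin{lemma}\label{lem_count}
Let $S$ and $S'$ be non-degenerate frames, possibly for different joins in a common spatial drawing, that involve no common vertex.
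Then at least $\dim V(S)\cdot\dim V(S')$ points of $S\times S'$ are mapped by $\pi$ to aligned quadruples.
\end{lemma}
\begin{proof}
Otherwise some non-zero $P\in V(S)\otimes V(S')$ vanishes at all these points. A tensor product of injective maps is injective, and so
there is $w\in W(S)\otimes W(S')$ such that $z=\pi_*(Pw)$ satisfies $(\lk\otimes\lk)(z)\neq0$. The support of $z$ contains no aligned quadruple.
This contradicts Lemma~\ref{lem_linking} for the subcomplexes spanned by the vertices of the two frames.
\end{proof}

We need non-degenerate frames with $\abs{S_i}=m_iN$. To find them we arrange many frames over the sphere $\Sigma=\Sph^{k+1}$. For each integer $M$
fix $M$ finite arrangements of great hyperspheres in $\Sigma$, so that the open chambers of each arrangement have diameter less than $90^\circ$, and
no point lies on more than $k+1$ hyperspheres in total. For each $i\leq h$ split $[m_iN]$ into $M$ nearly equal \emph{blocks}, one for each arrangement.
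Choose distinct labels $t(i,u,Q)$ of vertices of $A_i$, one for each $i\leq h$, each $u\in[m_iN]$, and each chamber $Q$ of the arrangement of $u$.
If $\theta\in\Sigma$ lies on no hypersphere, let $Q_u(\theta)$ be the chamber of that arrangement containing $\theta$, and define the frame $S^\theta$ by
\begin{equation}\label{eq_family}
S^\theta_i=\{t(i,u,Q_u(\theta)):u\in[m_iN]\},\qquad
S^\theta_{h+i}=\{t(i,u,Q_u(-\theta)):u\in[m_iN]\}.
\end{equation}
The number of distinct frames $S^\theta$ is bounded in terms of $M$ and $k$ alone.
\begin{lemma}[Proved on p.~\pageref{pf_main}]\label{lem_main}
There are $\veps>0$ and integers $M,C,N_0$, depending only on $\bm$ and $\delta$, with the following property.
If $N\geq N_0$, the frames can be sorted into at most $C$ types, isomorphic frames having the same type, so that for no type and no choice
of the labels $t(i,u,Q)$ is every $S^\theta$ $\veps N$-close to a degenerate frame of that type.
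\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_product}]\label{pf_product}
Put $m_i=\abs{A_i}$. Split the labels of each vertex into $N$ infinite \emph{layers}, numbered $1,\dotsc,N$. Let $D$ consist of those $x\in\Gamma$
such that, for some $i\leq h$, the labels $x_i$ and $x_{h+i}$ belong to the same vertex, and the layer of $x_i$ does not exceed that of $x_{h+i}$.
Then \eqref{eq_D} holds. Identify $[m_iN]$ with $A_i\times[N]$, and for $u=(v,l)$ take $t(i,u,Q)$ from the $l$'th layer of $v$.
All the frames $S^\theta$ are isomorphic, and hence by Lemma~\ref{lem_main} they are non-degenerate.

Let $S$ be one of them. A product $\prod_{i\leq h}P_i(x_i,x_{h+i})$ vanishes on $D\cap S$ if each $P_i$ vanishes at $m_i\binom{N+1}{2}$ specified points.
So, for $\delta$ close to $1/2$ and $N$ large,
\begin{equation*}
\dim V(S)\geq\prod_{i=1}^h\Bigl((\delta m_iN)^2-m_i\tbinom{N+1}{2}\Bigr)
=N^k\prod_{i=1}^h\Bigl(\delta^2m_i^2-\frac{m_i}{2}-\frac{m_i}{2N}\Bigr).
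\end{equation*}
The last product tends to $\zeta(X)$ as $N\to\infty$ and $\delta\to1/2$. Construct $S'$ from $X'$ in the same way. Each quadruple of facets has
$N^{2k}$ preimages in $S\times S'$, and the theorem follows from Lemma~\ref{lem_count}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_complete} and~\ref{thm_complexes}]\label{pf_complete}
Fix a spatial drawing of the complex $X$ in question, and let $\alpha$ be the proportion of the aligned quadruples among all the ordered quadruples of
vertex-disjoint facets. A space crossing accounts for two aligned quadruples, and so the drawing has at least $12\alpha\nu(X)$ space crossings.

Choose disjoint sets $A_1,\dotsc,A_h,A_1',\dotsc,A_h'$ of vertices uniformly at random. In the complete complex let them have size $\lfloor n/(2h)\rfloor$.
In $K_{m,n}$ take $A_1,A_1'$ of size $\lfloor m/2\rfloor$ from one side, and $A_2,A_2'$ of size $\lfloor n/2\rfloor$ from the other.
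We may assume that these sizes are at least $3$. There are $\prod a(a-1)$ quadruples that consist of an ordered disjoint pair of facets from each of the two joins,
where $a$ runs over the sizes of the $2h$ sets. A random one of them is uniformly distributed among all the ordered disjoint quadruples in $X$.
By Theorem~\ref{thm_product},
\begin{equation*}
\alpha\geq\prod\frac{a(a-2)}{4a(a-1)}=16^{-h}\prod\Bigl(1-\frac{1}{a-1}\Bigr).
\end{equation*}
This matches \eqref{eq_upper} within the stated errors. Finally, $\nu(K_n)=105\binom{n}{8}$ and $\nu(K_{m,n})=24\binom m4\binom n4$.
\end{proof}

\section*{Space crossing numbers of pseudo-random graphs}\label{pf_pseudo}
Averaging over the complete bipartite subgraphs does not prove Theorem~\ref{thm_pseudo}, for it detects only the pairs of edges
that lie in a common $4$-cycle. We use instead frames whose two halves are unrelated. These frames are no longer isomorphic, but
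concentration of measure makes up for that.

\begin{proof}[Proof of Theorem~\ref{thm_pseudo}]
Fix a spatial drawing of $G$, and a partition $V=A_1\cup A_2$ into nearly equal parts. We shall show that, among the ordered quadruples of disjoint edges
between $A_1$ and $A_2$, the proportion $\alpha$ of the aligned ones is at least $2^{-8}-o(1)$, uniformly in the drawing and the partition.
Averaging over the partitions then gives $\crn_4(G)\geq(1-o(1))\abs{E}^4/512$, which suffices in view of \eqref{eq_sphere} and $\crn(G)\leq\abs{E}^2/16$.
By compactness, a small perturbation creates no aligned quadruples. So we may assume that the drawing is polygonal and generic,
and extend it to $X=A_1*A_2$. Put $\bm=(1,1,1,1)$ and $D=\Gamma\setminus\pi^{-1}(\Omega)$.

Let $H$ be a fixed bipartite graph, and consider the maps $\xi$ that send its two sides into $A_1$ and $A_2$ respectively.
A \emph{copy} of $H$ is an injective such map that sends edges to edges of $G$. The non-injective maps are negligible. Pseudo-randomness is used through the following rule,
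which is seen by fixing $\xi$ outside of $\{u,v\}$.
\begin{itemize}
\item[$(*)$] Suppose a product of bounded functions of $\xi$ has the indicator of $\xi(u)\xi(v)\in E$ as a factor, and no other factor depends on
both $\xi(u)$ and $\xi(v)$. Then replacing this indicator by $p$ changes the average of the product by $o(1)$.
\end{itemize}
It follows that the copies make up a proportion $p^{\abs{E(H)}}+o(1)$ of the maps, and that the restriction of a uniform copy of $H$ to an
induced subgraph is uniform up to $o(1)$ in total variation.

Let $B$ be the disjoint union of two graphs $K_{N,N}$. A copy of $B$ determines a frame, up to isomorphism: take a label of each of its vertices,
and use the first component for $S_1,S_2$, and the second for $S_3,S_4$. Fix $\delta<1/2$ and $\eta>0$. We claim that if $N$ is large, and $n$ is large
in terms of $N$, then a uniform copy of $B$ is degenerate with probability at most $\eta$.

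Suppose not. Then the set $\mathcal{A}$ of the degenerate copies of some one type has probability at least $\eta/C$. For a uniform copy $\xi$ of $B$ let $\Phi$
be the Hamming distance from $\xi$ to $\mathcal{A}$. Expose the $4N$ values of $\xi$ one by one. For a vertex $u$ let $\Phi'$ be the distance to $\mathcal{A}$
with $u$ ignored, so that $\abs{\Phi-\Phi'}\leq1$. Let $\Phi''$ be the mean of $\Phi'$ over the copies of $B-u$ that extend $\xi_{<u}$.
For every bounded function $\psi$ of $\xi_{\leq u}$ we have $\E[(\Phi'-\Phi'')\psi]=o(1)$. Indeed, $(*)$ removes the edges from $u$ to the later vertices, after which
the sum over $\xi_{>u}$ vanishes. Hence $\E[\Phi\mid\xi_{\leq u}]$ is within $1+o(1)$, in $L^2$, of a function of $\xi_{<u}$. The increments of the exposure martingale thus have
second moments at most $1+o(1)$, and the variance of $\Phi$ is at most $5N$. As $\Pr[\Phi=0]\geq\eta/C$, we obtain
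\begin{equation}\label{eq_conc}
\E\Phi\leq\sqrt{5CN/\eta},\qquad\Pr[\Phi>\veps N]\leq\veps^{-1}\sqrt{5C/(\eta N)}.
\end{equation}

Let $H$ be the graph on the triples $(i,u,Q)$ in which $(1,u,Q)$ and $(2,u',Q')$ are adjacent if the chambers $Q$ and $Q'$ intersect.
Since the chambers have diameter less than $90^\circ$, the triples that occur in \eqref{eq_family} for a given $\theta$ induce the graph $B$. Take a uniform copy of $H$,
and let $t(i,u,Q)$ be a label of the image of $(i,u,Q)$. The number of the frames $S^\theta$ does not depend on $N$. So, by \eqref{eq_conc}, with positive probability
each of them is $\veps N$-close to a frame from $\mathcal{A}$. This contradicts Lemma~\ref{lem_main}, and proves the claim.

Now take a uniform copy of the disjoint union of two graphs $B$. With probability at least $1-2\eta-o(1)$ both frames are non-degenerate. They miss $D$, and so Lemma~\ref{lem_count}
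shows that at least $(\delta N)^8$ of the $N^8$ quadruples with one edge from each component are aligned. Each of these quadruples is an induced subgraph of the union,
and hence its image is almost uniform. Thus $\alpha\geq(1-2\eta)\delta^8-o(1)$. Let $\eta\to0$ and $\delta\to1/2$.
\end{proof}

\section*{The proof of Lemma~\ref{lem_main}}\label{pf_main}
The proof is of Borsuk--Ulam type. If the lemma fails, each $S^\theta$ has a polynomial $P^\theta$ in the kernel of our form.
We first show that these polynomials can be chosen coherently over $\Sigma$, up to homotopy in a Koszul complex. We then multiply $P^\theta$ by $\tau P^{-\theta}$.
Because $\delta<1/2$, the product has low enough degree to be turned into a cycle in $Z(X)$. Its linking number is zero by construction, whereas
symmetry forces it to be one.

\paragraph{Koszul complexes}
Three properties of the kernels follow from the definitions by moving polynomial factors from $P$ to $w$.
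\begin{enumerate}
\item[(a)] If $\deg g\leq\be'$, then $g\,I(S,\be)\subset I(S,\be+\be')$.
\item[(b)] If $S'\subset S$, then $I(S,\be)\subset I(S',\be)$.
\item[(c)] If $S$ and $S'$ are $q$-close, then $g\,I(S,\be)\subset I(S',\be+q\bm)$ for $g=\prod_i\prod_{t\in S_i'\setminus S_i}(1-x_i/t)$.
\end{enumerate}
For instance, in (c) the polynomial $g$ vanishes on $S'\setminus S$, and multiplies $W(S',\be+q\bm)$ into $W(S,\be)$.
The fourth property is where we need the labels to be independent.
\begin{enumerate}
\item[(d)] For $p\in F_0^k$ consider the automorphism of the ring $F[x_1,\dotsc,x_k]$ that adds $p_i$ to $x_i$ and to all the labels in $S_i$, for each $i$.
It maps every $I(S,\be)$ onto itself.
\end{enumerate}
Indeed, it acts on the values of a polynomial at the points of $S$ by an automorphism of $F$. That automorphism preserves $W(S,\be)$, and commutes with $\lk\pi_*$.
Since $F_0$ is infinite, (d) shows that a non-zero space $I(S,\be)$ contains a polynomial with $P(0)\neq0$.

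Let $\Lambda$ be the exterior algebra over $F$ on $y_1,\dotsc,y_k$, each of degree one. It is commutative, as the characteristic is two.
For $J\subset[k]$ put $y_J=\prod_{i\in J}y_i$, and let $\one_J$ be the indicator vector of $J$. Equip $F[x_1,\dotsc,x_k]\otimes\Lambda$ with the derivation
$\partial$ that kills polynomials and satisfies $\partial y_i=x_i$. For an integer $c\geq1$ define the subcomplex
\begin{equation*}
K(S,c)=\bigoplus_{J\subset[k]}I(S,c\bm-\one_J)\,y_J,
\end{equation*}
and write $H_j(S,c)$ for its homology. If $a\leq b$ and $S'\subset S$, then $K(S,a)\subset K(S',b)$. We call the induced maps in homology \emph{natural}.
Let $r_j(S;a,b)$ be the rank of the natural map $H_j(S,a)\to H_j(S,b)$. It can only grow when the interval $[a,b]$ shrinks.
\begin{enumerate}
\item[(e)] If $\deg g\leq(b-a)\bm$, then multiplication by $g$ induces $g(0)$ times the natural map $H_j(S,a)\to H_j(S,b)$.
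\end{enumerate}
To see this, write $g-g(0)=\sum x_ig_i$ with $\deg g_i\leq(b-a)\bm-\one_{\{i\}}$. Multiplication by $\sum g_iy_i$ is then a chain homotopy.

The groups $H_j(S,c)$ may be large. However, only boundedly many classes survive for long.
\begin{lemma}\label{lem_rank}
If $1\leq a<b\leq N$, then $r_j(S;a,b)\leq 2^k(b-a)^{-k}\prod_{i=1}^k(m_iN+1)$.
\end{lemma}
\begin{proof}
For $p\in F_0^k$ let $K^p(c)$ be the space $K(S,c)$ with the differential $y_i\mapsto x_i+p_i$. By (d), the inclusion $K^p(a)\subset K^p(b)$
has rank $r_j(S;a,b)$ in the $j$'th homology, and (e) holds for $K^p$ with $g(p)$ in place of $g(0)$.

Put $l=b-a$, and choose $\mathcal{P}\subset F_0$ with $l+1$ elements. Let $g(x)=\prod_{s\in\mathcal{P}}(x+s)$ and $g_s(x)=g(x)/(x+s)$. Consider the complex
\begin{equation*}
\widetilde K=\bigoplus_J I\bigl(S,a\bm+l\one_{[k]}-(l+1)\one_J\bigr)\,y_J
\end{equation*}
with the differential $y_i\mapsto g(x_i)$. For $p\in\mathcal{P}^k$ define chain maps $\iota_p\colon K^p(a)\to\widetilde K$ and $\kappa_p\colon\widetilde K\to K^p(b)$ by
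\begin{equation*}
\iota_p(Py_J)=Py_J\prod_{i\notin J}g_{p_i}(x_i),\qquad \kappa_p(Py_J)=Py_J\prod_{i\in J}g_{p_i}(x_i).
\end{equation*}
The composition $\kappa_p\iota_p$ is multiplication by $\prod_ig_{p_i}(x_i)$, which does not vanish at $p$. So it has rank $r_j(S;a,b)$ in the $j$'th homology.
If $p_v\neq p'_v$ for some $v$, then $\kappa_{p'}\iota_p$ is null-homotopic by means of
\begin{equation*}
Py_J\mapsto Py_vy_J\,\frac{g(x_v)}{(x_v+p_v)(x_v+p_v')}\prod_{i\in J}g_{p_i'}(x_i)\prod_{i\notin J\cup\{v\}}g_{p_i}(x_i).
\end{equation*}
Hence the composition $\bigoplus_pH_j(K^p(a))\to H_j(\widetilde K)\to\bigoplus_pH_j(K^p(b))$ is block-diagonal, of rank $(l+1)^kr_j(S;a,b)$.
This rank is at most $\dim\widetilde K\leq2^k\prod(m_iN+1)$.
\end{proof}

\paragraph{The types}
Fix $\delta'$ with $\delta<\delta'<1/2$. Put $l=\lfloor(\delta'-\delta)N/(3k)\rfloor$ and $c_j=\lfloor\delta N\rfloor+3jl$, so that $c_k\leq\delta'N$.
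By Lemma~\ref{lem_rank} there is an integer $R=R(\bm,\delta)$ such that, for large $N$, we have $r_j(S;a,b)\leq R$ whenever $b-a\geq l$ and $b\leq N$. Put $q=\lfloor l/(2R+2)\rfloor$.
For a frame $S$ and $0\leq j<k$ the numbers
\begin{equation*}
r_j(S;c_j+2sq,c_{j+1}-2sq),\qquad s=0,\dotsc,R+1,
\end{equation*}
are non-decreasing, and lie between $0$ and $R$. Take the first $s$ for which the terms $s$ and $s+1$ are equal, and put $a_j=c_j+(2s+1)q$ and $b_j=c_{j+1}-(2s+1)q$.
Writing $r_j$ for the common value, we have
\begin{equation}\label{eq_stable}
r_j(S;a_j-q,b_j+q)=r_j(S;a_j+q,b_j-q)=r_j.
\end{equation}
The \emph{type} of $S$ is the list $(a_j,b_j,r_j)_{0\leq j<k}$. There are at most $C=(R+1)^{2k}$ types, and isomorphic frames have the same type.
Choose $0<\veps<1-2\delta'$, and then $M$, so that for all large $N$
\begin{equation*}
2\veps N\leq q,\qquad (k+1)\lceil m_iN/M\rceil\leq\veps N\quad\text{for all }i.
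\end{equation*}

Suppose that frames $S''\subset S'$ are both $q$-close to a frame $S$ satisfying \eqref{eq_stable}. Then
\begin{equation}\label{eq_rank}
\text{the natural map }H_j(S',a_j)\to H_j(S'',b_j)\text{ has rank }r_j.
\end{equation}
Indeed, (c) supplies the outer arrows in
\begin{gather*}
H_j(S',a_j)\to H_j(S,a_j+q)\to H_j(S,b_j-q)\to H_j(S'',b_j),\\
H_j(S,a_j-q)\to H_j(S',a_j)\to H_j(S'',b_j)\to H_j(S,b_j+q).
\end{gather*}
Both compositions are natural maps by (e). The first bounds the rank in \eqref{eq_rank} from above, and the second from below.

\paragraph{A coherent choice of polynomials}
From now on assume, contrary to the lemma, that every $S^\theta$ is $\veps N$-close to a degenerate frame of type $(a_j,b_j,r_j)_j$.
Choose $\eta>0$ so that no point of $\Sigma$ is within $\eta$ of more than $k+1$ hyperspheres. Take a centrally symmetric triangulation of $\Sigma$ whose
closed simplices have diameter less than $\eta$. On $\Sigma$ we let $\tau$ be the antipodal map.

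To a simplex $\rho$ we attach two frames. Both are given by \eqref{eq_family} for a point $\theta\in\rho$, but with $u$ restricted to some of the blocks.
In $S(\rho)$ we keep the blocks whose hyperspheres all miss $\rho$. In $S^*(\rho)$ we keep a block if some point of $\rho$ is at distance at least $\eta$ from all its hyperspheres.
At most $k+1$ blocks are dropped in either case. Both constructions commute with $\tau$, and for a face $\rho'$ of $\rho$ we have
\begin{equation}\label{eq_nested}
S^*(\rho')\subset S^*(\rho)\subset S(\rho)\subset S(\rho').
\end{equation}
Put $c=c_k$, and let $C_*(\Sigma)$ be the simplicial chain complex of the $k$-skeleton of $\Sigma$.
\begin{lemma}\label{lem_section}
There is a chain map $\varphi\colon C_*(\Sigma)\to F[x_1,\dotsc,x_k]\otimes\Lambda$ such that $\varphi(\rho)\in K(S(\rho),c)$ for every simplex $\rho$,
and the image of every vertex is a polynomial with constant term $1$.
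\end{lemma}
\begin{proof}
Let $\cH_j(\rho)$ be the image of $H_j(S(\rho),a_j)$ in $H_j(S(\rho),b_j)$. If $\rho'$ is a face of $\rho$, and $\theta$ is a generic point near $\rho'$,
then $S(\rho)$ and $S(\rho')$ are $\veps N$-close to $S^\theta$. Hence they are $q$-close to a common degenerate frame of our type. By \eqref{eq_rank} the spaces $\cH_j(\rho')$ and $\cH_j(\rho)$ have
dimension $r_j$, and the natural map between them is an isomorphism. So $\cH_j$ is a local system on $\Sigma$. It is constant, as $\Sigma$ is simply connected.

We define $\varphi$ on the $j$-skeleton by induction, keeping $\varphi(\rho)\in K(S(\rho),a_j)$, where $a_k=c$.
The constant term is a linear functional on $\cH_0$ that commutes with the natural maps. It is non-zero by degeneracy, (d) and (c), because $a_0\geq\lfloor\delta N\rfloor+q$.
Pick a global section of $\cH_0$ with constant term $1$, and let $\varphi(v)\in K(S(v),a_0)$ represent it at the vertex $v$.

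Suppose $\varphi$ is defined on the $j$-skeleton, where $j<k$. For a $(j+1)$-simplex $\rho$ the cycle $\varphi(\partial\rho)$ has a class $o(\rho)\in\cH_j(\rho)$.
If $j=0$, then $o=0$ by the choice just made. If $j\geq1$, then $o$ is a cocycle since $\partial\partial=0$, and is therefore a coboundary since $H^{j+1}(\Sph^{k+1})=0$.
Represent a cochain with coboundary $o$ by cycles in the complexes $K(S(\rho'),a_j)$, and subtract these cycles from the values of $\varphi$ on the $j$-simplices $\rho'$.
The result is still a chain map, and now $o=0$. Thus $\varphi(\partial\rho)$ is a boundary in $K(S(\rho),b_j)$, which allows us to define $\varphi(\rho)$.
As $b_j\leq a_{j+1}$, the induction continues.
\end{proof}

\paragraph{Ladders}
For $J\subset[k]$ let $U_J$ be the space of functions on $A_1\times\dotsb\times A_k$ that are supported on $\Omega$, and sum to zero on all the rows in the directions $i\in J$.
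Form the complex $U=\bigoplus_JU_Jy_J$ with the differential $\partial y_i=1$. Its top term is $U_{[k]}=Z(X)$. Augment it by sending a function in $U_\emptyset$ to the sum of its values.
A \emph{ladder} in an augmented complex with an involution $\tau$ is a sequence $z_0,\dotsc,z_k$, with $z_j$ of degree $j$, such that $z_0$ has augmentation $1$ and
$\partial z_j=(1+\tau)z_{j-1}$ for $j\geq1$. The next lemma is van Kampen's obstruction, in the form that suits us.
\begin{lemma}\label{lem_ladder}
Every ladder in $U$ satisfies $\lk(z_k)=1$.
\end{lemma}
\begin{proof}
The complex $U$ is the tensor product of $h$ similar complexes, one for each pair of coordinates $i,h+i$. Each of them is exact after augmentation, because
the off-diagonal cells of $A_i\times A_i$ are connected by rook moves when $\abs{A_i}\geq3$. So the augmented complex $U$ is exact.

Let $z$ and $z'$ be two ladders. Starting with $v_0=0$, exactness yields chains $v_{j+1}$ such that $z_j+z_j'=\partial v_{j+1}+(1+\tau)v_j$.
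As $v_{k+1}=0$, we get $z_k+z_k'=(1+\tau)v_k$. The antipodal map preserves $\omega$, and so $\lk\circ\,\tau=\lk$. Hence $\lk(z_k)=\lk(z_k')$, and it suffices to examine one ladder.

Name three elements of $A_i$ by $1,2,3$. Write $[uv]$ for the indicator of $(u,v)$, and put $y=y_i$, $y'=y_{h+i}$. The $i$'th factor has the ladder
\begin{equation*}
[12],\qquad([13]+[23])y+([12]+[13]+[23]+[21])y',\qquad\sum_{u\neq v\in\{1,2,3\}}[uv]\,yy',
\end{equation*}
whose last term is $\tau$-invariant. From two such ladders $z',z''$, continued by zeros, the formula $z_j=\sum_sz_s'\otimes\tau^sz''_{j-s}$ produces a ladder in the tensor product.
We arrive at a ladder in $U$ in which $z_k$ is the sum of all the ordered disjoint pairs of facets in a join of $h$ three-element sets. After a generic piecewise linear perturbation of the drawing,
$\lk(z_k)$ counts the preimages of the vertical direction under the Gauss map. This is the number of crossings between disjoint facets in the vertical projection of this join to $\R^{2d}$.
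By van Kampen's theorem \cite{vk} that number is odd for every generic piecewise linear map.
\end{proof}

\paragraph{The contradiction}
Let $\mathcal{F}$ be the space of finitely supported functions on $\Gamma$, and give $\mathcal{F}\otimes\Lambda$ the differential $\partial y_i=x_i$.
It is a module over $F[x_1,\dotsc,x_k]\otimes\Lambda$, and the Leibniz rule holds. For $a\geq 0$ define a subcomplex and its augmentation by
\begin{equation*}
L(S,a)=\bigoplus_JT\bigl(S,a\bm-\one_{[k]\setminus J}\bigr)\,y_J,\qquad\aug(w)=\sum_{x\in S}\frac{w(x)}{x_1\dotsb x_k}.
\end{equation*}
If $\abs{S_i}>am_i$ for all $i$, this augmented complex is exact. Indeed, it is a tensor product of the one-dimensional complexes $T(S_i,am_i)\to T(S_i,am_i-1)$.
In each of them the map, which is multiplication by $x_i$, is injective, and its image is the kernel of the augmentation and has codimension one.
In particular, $L(S^*(\rho),2c)$ is exact, since
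\begin{equation*}
\abs{S_i^*(\rho)}\geq(1-\veps)m_iN>2\delta'm_iN\geq2cm_i.
\end{equation*}
This is the step that requires $\delta<1/2$.

Let $\tau$ act on $C_*(\Sigma)\otimes C_*(\Sigma)\otimes(\mathcal{F}\otimes\Lambda)$ by $\rho'\otimes\rho''\otimes w\mapsto\tau\rho''\otimes\tau\rho'\otimes\tau w$.
For a simplex $\rho$ of dimension at most $k$ let $C_*(\rho)$ be its chain complex, and put
\begin{equation*}
\mathcal{C}(\rho)=C_*(\rho)\otimes C_*(\rho)\otimes L(S^*(\rho),2c).
\end{equation*}
These subcomplexes are exact after augmentation, increase with $\rho$ by \eqref{eq_nested}, and satisfy $\tau\mathcal{C}(\rho)=\mathcal{C}(\tau\rho)$. Therefore there is an
equivariant augmentation-preserving chain map $\Delta$ on $C_*(\Sigma)$ with $\Delta(\rho)\in\mathcal{C}(\rho)$. As in the acyclic carrier theorem, it is built by induction on the dimension,
on one simplex from each antipodal pair. Put $\bar\varphi=\tau\varphi\tau$, and
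\begin{equation*}
\mu(\rho'\otimes\rho''\otimes w)=\varphi(\rho')\,\bar\varphi(\rho'')\,w.
\end{equation*}
This is a chain map by the Leibniz rule, and is equivariant by commutativity.

Let $\rho'$ and $\rho''$ be faces of $\rho$, and let $w\in L(S^*(\rho),2c)$. Write $S=S^*(\rho)$. By Lemma~\ref{lem_section}, \eqref{eq_nested} and (b),
\begin{equation*}
\varphi(\rho')=\sum_JP_Jy_J\qquad\text{with }P_J\in I(S,c\bm-\one_J).
\end{equation*}
The coefficients of $\bar\varphi(\rho'')$ obey the same degree bounds, and vanish on $\tau D\cap S$. Hence
\begin{equation*}
\bar\varphi(\rho'')w=\sum_Jw_J\,y_{[k]\setminus J}\qquad\text{with }w_J\in W(S,c\bm-\one_J).
\end{equation*}
We draw three conclusions about the product $\mu(\rho'\otimes\rho''\otimes w)$.
\begin{enumerate}
\item It lies in $L(S,0)$, and its coefficients vanish on $D\cup\tau D$.
\item Its coefficient of $y_{[k]}$ is $\sum_JP_Jw_J$, which is killed by $\lk\pi_*$.
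\item In degree zero it has the same augmentation as $w$. Indeed, $\varphi(\rho')\bar\varphi(\rho'')$ is then a polynomial of degree at most $2c\bm$ with constant term $1$,
and $\aug(gw)=0$ for every non-constant monomial $g$ of such degree.
\end{enumerate}
By the first conclusion and \eqref{eq_D}, the equivariant chain map
\begin{equation*}
wy_J\mapsto\pi_*\Bigl(w\prod_{i\notin J}x_i^{-1}\Bigr)y_J
\end{equation*}
sends the image of $\mu\Delta$ into $U$. Let $\psi\colon C_*(\Sigma)\to U$ be the composition. It preserves the augmentation by the third conclusion, and
$\lk\psi$ vanishes in degree $k$ by the second. The reduced homology of $\Sph^{k+1}$ vanishes below degree $k+1$, and so $C_*(\Sigma)$ contains a ladder.
Its image under $\psi$ is a ladder in $U$ with $\lk(z_k)=0$. This contradicts Lemma~\ref{lem_ladder}, and Lemma~\ref{lem_main} is proved.\qed

\section*{Degenerate drawings and other questions}
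Suppose that we allow edges to intersect, and count a line only once for each quadruple of edges, as in \cite{bh}.
The upper bounds in Theorems~\ref{thm_complete} and~\ref{thm_pseudo} are unaffected, and so are the lower bounds for drawings in general position.
For arbitrary drawings the lower bounds hold after division by $12$. Indeed, a quadruple that is aligned in a sufficiently close embedding is met by a line
in the original drawing, and a set of four edges has $12$ orderings up to reversal. We do not know if degenerate drawings gain anything.

Several other questions remain open.
\begin{enumerate}
\item For a set of odd size $a$, can the factor $a(a-2)/4$ in Theorem~\ref{thm_product} be replaced by $(a-1)^2/4$?
\item Does Theorem~\ref{thm_pseudo} hold for sparse pseudo-random graphs? Our frames need large complete bipartite subgraphs.
\item Is $\crn_4(G)=\tfrac12\crn(G)^2+o(n^8)$ for every graph $G$ on $n$ vertices?
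\item Can straight-line drawings of $K_n$ attain the constant $1/8192$?
\end{enumerate}

\end{document}
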